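\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bF}{\mathbf F}
\newcommand{\xx}{\mathbf x}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\dkr}{d_{\mathsf{KR}}}
\newcommand{\real}[1]{\langle #1\rangle}
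\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\topic}[1]{\medskip\begin{center}\large\textsc{#1}\end{center}\smallskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Large-lifetime cycles in all dimensions]{Large-lifetime cycles in all dimensions:\\ Poisson approximation and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-cycles with an exceptionally large ratio of deathtime to birthtime in the \v Cech or Vietoris--Rips filtration of a Poisson point process of intensity $n$ on the flat $d$-torus. Hirsch, Lundbye and Otto proved that the centers of such cycles are asymptotically Poisson for the planar \v Cech filtration, with error $O(n^{-1/36+\e})$. We prove Poisson convergence at a polynomial rate for all $d\ge2$, all $1\le k\le d-1$ and both filtrations. For the \v Cech filtration and $k\ge d/2$, we identify the exact exponent of the error through an isoperimetric problem for two cycles. In the plane, the error is $n^{-1/3-\sqrt3/\pi+o(1)}$. We also obtain a limit law for the largest lifetime that does not depend on the sampling density, and a law of large numbers for the Vietoris--Rips filtration.

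\smallskip\noindent\textbf{Keywords:} persistent homology, largest lifetime, Poisson approximation, flat chains, filling radius.

\smallskip\noindent\textbf{MSC Classification:} 60D05, 60G55, 60G70, 55N31, 49Q15.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Persistent homology assigns a birthtime and a deathtime to the loops and cavities of a point cloud. A feature is usually regarded as significant if the ratio of these two times, its \emph{multiplicative lifetime}, is large. To turn this rule into a statistical test, one needs to know how large the lifetimes in a purely random cloud can be, and how the extreme ones are distributed.

Bobrowski, Kahle and Skraba \cite{BKS17} proved that the largest lifetime of a $k$-cycle in a Poisson point process of intensity $n$ has order $(\log n/\log\log n)^{1/k}$. They conjectured a law of large numbers for both the \v Cech and the Vietoris--Rips filtration. Recently, Bobrowski and Skraba \cite{BS26} proved it for the \v Cech filtration, with a limit that is the same for a broad class of densities, and left the Vietoris--Rips case open. Less is known about limits in distribution. Chenavier and Hirsch \cite{CH22} treat large additive lifetimes in codimension one. For multiplicative lifetimes, the only result we know of without a sparsity constraint is due to Hirsch, Lundbye and Otto \cite[Theorem 2.1]{HLO}. In this \emph{unbounded regime}, they consider the \v Cech filtration of a stationary process on the two-dimensional torus, and bound the Kantorovich--Rubinstein distance between the centers of the large-lifetime loops and a Poisson point process by $O(n^{-1/36+\e})$. Their proof uses the Jordan curve theorem and is confined to the plane.

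We strengthen this theorem in three directions.
\begin{enumerate}
\item We prove Poisson convergence at a polynomial rate in every dimension $d\ge2$, in every degree $1\le k\le d-1$, and for both filtrations.
\item For the \v Cech filtration and $k\ge d/2$, we show that the distance equals $n^{-\beta+o(1)}$, where $\beta\in[1/2,1)$ is given by a variational problem. In the setting of \cite{HLO} we solve this problem and find $\beta=1/3+\sqrt3/\pi=0.8846\ldots$.
\item We allow inhomogeneous densities and show that the limit distribution of the largest lifetime, including its normalization, does not depend on the density. On the torus, this also gives the law of large numbers for the Vietoris--Rips filtration.
\end{enumerate}

As in \cite{HLO}, the probabilistic tool is Stein's method in the form of \cite{BSY}, and the main task is to show that large-lifetime cycles rarely occur together. We reduce this to a deterministic statement: two such cycles asymptotically require at least $3/2$ times as many points as one. It is proved by passing from point clouds to flat chains. The use of compactness of flat chains to compare point counts with volume is due to \cite{BS26}, where one \v Cech cycle is treated. Here we need two cycles, possibly born at different scales, and an argument that does not rely on unions of balls. A second task is that the deathtime of a cycle is not a local quantity, since a filling may run far away from the cycle. We deal with this by cutting fillings along densely populated regions.

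Section~\ref{sec:1} collects the topological and geometric background, and Section~\ref{sec:2} states the results. Section~\ref{sec:3} contains the probabilistic part of the proofs and Section~\ref{sec:4} the point counts. In Section~\ref{sec:5} we check that centers and thresholds are well defined and compute the exponent. Section~\ref{sec:6} gives two examples.

\section{Preliminaries}\label{sec:1}

Throughout, $d\ge2$ and the homological degree $1\le k\le d-1$ are fixed, and homology has coefficients in $\Z_2$. We write $\T^d=\R^d/\Z^d$, $B(x,t)$ for a closed ball, $X^t$ for the closed $t$-neighborhood of $X$, and $\HH^k$ for Hausdorff measure. The unit ball of $\R^k$ has volume $\omega_k$, and the unit $k$-sphere has area $\sigma_k=(k+1)\omega_{k+1}$. The constant $C$ may change from line to line.

\topic{\v Cech \& Vietoris--Rips complexes}

Let $X$ be a subset of $\R^d$ or of a flat torus. The simplices of the \emph{\v Cech complex} $\mathsf C_t(X)$ are the finite subsets of $X$ that lie in some ball of radius $t$. Those of the \emph{Vietoris--Rips complex} are the finite subsets of diameter at most $2t$. We let $K_t(X)$ stand for either complex, so that $\mathsf C_t(X)\subseteq K_t(X)\subseteq\mathsf C_{2t}(X)$. Orthogonal projections map simplices of $K_t$ to simplices of $K_t$. We also use the following stability property.
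\begin{itemize}
\item[(S)] A map $f\colon X\to X'$ that moves points by at most $\e$ is simplicial from $K_t(X)$ to $K_{t+\e}(X')$. If $X'\subseteq X$, then $f$ is contiguous to the inclusion, so every cycle $\gamma$ of $K_t(X)$ is homologous to $f\gamma$ in $K_{t+\e}(X)$.
\end{itemize}
A simplex is said to meet a set, or to lie in it, if its convex hull does. A simplicial chain $c$ determines an affine singular chain $\real c$. The spaces of $k$-cycles and $k$-boundaries are $Z_k$ and $B_k$.

\topic{Bars, deathtimes and lifetimes}

Let $P$ be finite. The persistent homology of $(K_t(P))_{t\ge0}$ in degree $k$ decomposes into \emph{bars} $[b_i,r_i)$, see \cite{BCY}. Each bar has a representative cycle in $K_{b_i}(P)$ that becomes a boundary at time $r_i$, and the representatives of the bars containing $t$ form a basis of $H_k(K_t(P))$. We call $b_i$ the \emph{birthtime}, $r_i$ the \emph{deathtime} and $r_i/b_i$ the \emph{lifetime}. Given $\ell>1$, a bar is \emph{$\ell$-long} if its lifetime is at least $\ell$.

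For a Poisson point process, each deathtime that we consider is almost surely the circumradius of a unique affinely independent set of points (Proposition~\ref{prop:generic}). Its circumcenter $z_i$ is the \emph{center} of the bar. For the \v Cech filtration this is the center of the negative simplex, as in \cite{HLO}. For the Vietoris--Rips filtration it is the midpoint of an edge.

For a $k$-cycle $\gamma$ with vertices in $P$, let $r(\gamma,P)$ be the least $t$ with $\gamma\in B_k(K_t(P))$. It can only decrease when points are added to $P$. Given two cycles $\gamma_1,\gamma_2$, we always write $\gamma_3=\gamma_1+\gamma_2$. They form an \emph{$\ell$-pair} if, for some $0<b_1\le b_2$, we have $\gamma_1\in Z_k(K_{b_1}(P))$, $\gamma_2\in Z_k(K_{b_2}(P))$ and
\[
r(\gamma_1,P)\ge\ell b_1,\qquad r(\gamma_2,P)\ge\ell b_2,\qquad r(\gamma_3,P)\ge\ell b_2 .
\]

\begin{lemma}[Witnesses]\label{lem:witness}
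The set $P$ has an $\ell$-long bar if and only if $r(\gamma_1,P)\ge\ell b_1$ for some $b_1>0$ and $\gamma_1\in Z_k(K_{b_1}(P))$. It has two $\ell$-long bars if and only if it has an $\ell$-pair. In both cases, the bars can be chosen with deathtime at least $\ell b_1$.
\end{lemma}
\begin{proof}
Representatives of long bars, ordered by birthtime, have the stated properties. Conversely, expand the class of $\gamma_1$ at time $b_1$ in the basis of representatives. Some bar in this expansion has deathtime at least $\ell b_1$, and is therefore long. In the same way, the expansions of $\gamma_2$ and $\gamma_3$ at time $b_2$ each contain a long bar with deathtime at least $\ell b_2$. These two expansions differ by that of $\gamma_1$, so the first bar occurs in at most one of them.
\end{proof}

The next lemma is a local variant of the reconstruction theorems in \cite{Latschev,NSW}. It applies in $\R^d$, and on a torus whose side length is large compared with $t$. From now on, $\delta=1/(2d)$.

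\begin{lemma}[Filling]\label{lem:filling}
Let $P$ be finite and $W\subseteq P^{\delta t}$. Let $\gamma$ be a cycle of $K_t(P)$ of dimension at most $d-1$ whose simplices lie in $W$. If $\real\gamma$ bounds in $W$, then $\gamma$ bounds in $K_t(P\cap W^{\delta t})$.
\end{lemma}
\begin{proof}
Let $\real\gamma=\partial a$ in $W$. Let $\psi$ be the chain map that applies $j$ barycentric subdivisions and then replaces each vertex by its nearest point of $P$. For large $j$, the resulting simplices have diameter at most $3\delta t\le t$. Thus $\psi\real\gamma=\partial\psi a$ bounds in $K_t(P\cap W^{\delta t})$.

For a face $\xx$ of a simplex of $\gamma$, put $F=\conv(\xx)$ and $Q=P\cap F^{\delta t}$. Both $\xx$ and $\psi\real\xx$ are chains of $K_t(Q)$. By the acyclic carrier theorem \cite[\S13]{Munkres}, it suffices to show that $K_t(Q)$ is contractible.

In the Vietoris--Rips case, the point of $P$ nearest to the barycenter of $\xx$ is within $2t(1-1/d)+2\delta t\le2t$ of all of $Q$. Hence $K_t(Q)$ is a cone. In the \v Cech case, let $p\in Q$ and $x\in B(p,t)\setminus F$. Write $x=x'+hv$, where $x'$ is the nearest point of $F$ and $|v|=1$. Since $(p-x')\cdot v\le\delta t$, the points $x'+h'v$ with $\delta t\le h'\le h$ lie in $B(p,t)$. Those with $0\le h'\le\delta t$ lie in $Q^{2\delta t}$. So $Q^t$ deformation retracts onto $F$, and the nerve lemma applies.
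\end{proof}

\topic{Polyhedral cycles and flat chains}

Let $T$ be a singular or polyhedral $k$-cycle in a compact set $X\subseteq\R^d$. Subdivide it until all simplices have diameter at most $t$, and keep only their vertices. This gives a class $[T]_t\in H_k(K_t(X))$ that depends only on the class of $T$ in $H_k(X)$. The \emph{deathtime} of $T$ in $X$ is
\[
\rho(T,X)=\sup\{t>0\colon[T]_t\ne0\},\qquad\sup\emptyset=0 .
\]
Applying (S) to a nearest-point map shows that
\begin{equation}\label{eq:rho}
\rho(T,X)-\e\le\rho(T,X')\le\rho(T,X)\qquad\text{if }X\subseteq X'\subseteq X^\e .
\end{equation}
For the same reason, if $\gamma\in Z_k(K_b(P))$ and $2b\le\e<r(\gamma,P)/2$, then
\begin{equation}\label{eq:rho2}
\rho(\real\gamma,P^\e)\ge r(\gamma,P)-\e .
\end{equation}

We use flat $k$-chains with coefficients in a finite normed abelian group. We write $\bM$ for mass, $\bN(S)=\bM(S)+\bM(\partial S)$, and $\bF(S)=\inf_V\{\bM(S-\partial V)+\bM(V)\}$ for the flat norm. If $S$ is polyhedral, then $V$ may be taken polyhedral. The following facts are due to Fleming \cite{Fleming}, see also \cite{WhiteD,WhiteR}.
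\begin{enumerate}[label=(F\arabic*)]
\item The chains with support in a given compact set and with $\bN\le C$ form an $\bF$-compact set. The mass in an open set is lower semicontinuous. Every flat chain is a limit of polyhedral chains whose masses converge to its mass.
\item A flat chain of finite mass is given by a countably $k$-rectifiable set $E$ with a multiplicity $g$, and its mass measure is $|g|\,\HH^k\res E$.
\item We have $\bF(S)\le C\bN(S)^{1+1/k}$. A polyhedral cycle that bounds a flat chain with compact support in an open set also bounds a polyhedral chain there. Both statements follow from the deformation theorem, the first by taking a grid of size $C\bN(S)^{1/k}$.
\item For a $1$-Lipschitz function $f$ and almost every $a$, the slice of $S$ by $\{f=a\}$ has mass at most $\frac{\dd}{\dd a}\bM(S\res\{f\le a\})$. If the $S_j$ have bounded masses and $\sum_j\bF(S_j-S)<\infty$, then $S_j\res\{f\le a\}\to S\res\{f\le a\}$ for almost every $a$.
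\end{enumerate}

\topic{The Kantorovich--Rubinstein distance}

For finite measures, let $\dtv(\mu,\mu')=\sup_U|\mu(U)-\mu'(U)|$. For finite point processes, $\dkr(\xi,\zeta)$ is the infimum of $\E[\dtv(\xi,\zeta)]$ over all couplings. It dominates the total variation distance between the laws, and it does not increase when a measurable map is applied to the atoms. By \cite[Theorem 3.1]{BSY}, if $\zeta$ is Poisson and both intensity measures are finite, then
\begin{equation}\label{eq:stein}
\dkr(\xi,\zeta)\le\dtv(\E\xi,\E\zeta)+2\int\E\big|\xi^x\mathbin\triangle\tilde\xi^x\big|\;\E\xi(\dd x).
\end{equation}
Here $(\xi^x,\tilde\xi^x)$ is any measurable coupling of $\xi$ with its reduced Palm version at $x$, and $|\cdot|$ counts atoms.

\section{Main results}\label{sec:2}

The results involve three constants, which depend only on $d$, $k$ and the filtration. The first is the least volume of a cycle that survives until time $1$:
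\[
I=\inf\{\HH^k(T)\colon T\text{ is a polyhedral $k$-cycle in }\R^d,\ \rho(T,\spt T)\ge1\}.
\]
For two polyhedral $k$-cycles $T_1,T_2$ and $\lambda\ge1$, put $T_3=T_1+T_2$, $X=\spt T_1\cup\spt T_2$ and
\[
\EE_\lambda(T_1,T_2)=\HH^k(T_1)+\lambda^{-k}\HH^k(T_2\setminus T_1).
\]
The parameter $\lambda$ will be the ratio of two birthtimes. The second constant and the resulting exponent are
\[
J=\inf\{\EE_\lambda(T_1,T_2)\colon\lambda\ge1,\ \rho(T_1,X)\ge1,\ \rho(T_2,X)\ge\lambda,\ \rho(T_3,X)\ge\lambda\},\qquad\beta=\frac JI-1 .
\]
Finally, say that a $k$-chain $c$ of $K_1(\R^k)$ \emph{spans} the cube $(0,L)^k$ if no simplex of $\partial c$ meets the cube and $\real c$ has degree $1$ modulo $2$ over it. Let $\nu(L)$ be the least number of vertices that a spanning chain has in the cube, and set
\[
\theta=\liminf_{L\to\infty}\nu(L)/L^k .
\]
A fine triangulation shows that $\theta<\infty$. Since every point of the cube is within distance $2$ of a vertex, $\theta>0$.

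\subsection{Poisson approximation}

Let $\PP_n$ be a stationary Poisson point process of intensity $n$ on $\T^d$. To exclude the cycles that wind around the torus, we only count bars with deathtime at most $1/10$. Let $\Lambda_n(\ell)$ be the expected number of such bars of $\PP_n$ that are $\ell$-long.

\begin{theorem}[\textbf{Centers $\to$ Poisson, in all dimensions}]\label{thm:main}
Let $d\ge2$, $1\le k\le d-1$ and $\alpha>0$. Define $\xi_n=\sum_i\mathbf 1\{r_i/b_i\ge\ell_{n,\alpha}\}\,\delta_{z_i}$ under the following assumptions.
\begin{itemize}
\item[F:] The filtration is \v Cech or Vietoris--Rips.
\item[P:] The sum runs over the bars of $\PP_n$ in degree $k$ with $r_i\le1/10$.
\item[T:] The threshold $\ell_{n,\alpha}$ is the smallest solution of $\Lambda_n(\ell)=\alpha$.
\end{itemize}
Let $\zeta$ be a stationary Poisson point process of intensity $\alpha$ on $\T^d$.
\begin{enumerate}[label=(\alph*)]
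\item We have $\dkr(\xi_n,\zeta)\le n^{-\min\{\beta,\,k/(d-k)\}+o(1)}$.
\item If $\beta<1$, then $\dkr(\xi_n,\zeta)\ge n^{-\beta-o(1)}$.
\item There is a constant $s>0$ with the following property. Let $\xi_n^s$ arise from $\xi_n$ by deleting the bars with deathtime below $sn^{-1/d}$. Then $\alpha_n=\E|\xi_n^s|$ tends to $\alpha$, and the distance from $\xi^s_n$ to the stationary Poisson point process of intensity $\alpha_n$ is at most $n^{-\beta+o(1)}$, with equality if $\beta<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{The exponent}]\label{thm:beta}
For both filtrations, $\sigma_k\le I<\infty$ and $1/2\le\beta\le1$. For the \v Cech filtration, $I=\sigma_k$ and $\beta<1$. If in addition $d=2$, then $\beta=1/3+\sqrt3/\pi$.
\end{theorem}

Thus $\dkr(\xi_n,\zeta)=n^{-\beta+o(1)}$ for the \v Cech filtration whenever $k\ge d/2$. In the setting of \cite[Theorem 2.1]{HLO}, we obtain
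\[
\dkr(\xi_n,\zeta)=n^{-\frac13-\frac{\sqrt3}{\pi}+o(1)} .
\]
Next, we drop stationarity and record the lifetimes. The function $\Lambda_n$ and the threshold below remain those of the \emph{stationary} process.

\begin{theorem}[\textbf{(Centers, Lifetimes) $\to$ Poisson, for inhomogeneous densities}]\label{thm:universal}
Let $\kappa$ be a strictly positive Lipschitz probability density on $\T^d$, and let $\PP_{n\kappa}$ be a Poisson point process with intensity function $n\kappa$. Under assumptions F and T, define
\[
\Xi_n=\sum_i\mathbf 1\{r_i/b_i\ge\ell_{n,\alpha}\}\,\delta_{(z_i,\,\Lambda_n(r_i/b_i))},
\]
where the sum runs over the bars of $\PP_{n\kappa}$ in degree $k$ with $r_i\le1/10$. Let $\Xi$ be a Poisson point process on $\T^d\times[0,\alpha]$ with intensity function $(z,u)\mapsto\kappa(z)$. Then $\dkr(\Xi_n,\Xi)\le n^{-1/d+o(1)}$. If $\kappa\equiv1$, the bound of Theorem~\ref{thm:main}(a) holds for $\dkr(\Xi_n,\Xi)$.
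\end{theorem}

\subsection{The number of points}

Let $m_j(\ell)$ be the least cardinality of a subset of $\R^d$ that has at least $j$ bars in degree $k$ which are $\ell$-long.

\begin{theorem}[\textbf{One cycle and two cycles}]\label{thm:points}
For both filtrations, $m_1(\ell)\sim\theta I\ell^k$ and $m_2(\ell)\sim\theta J\ell^k$ as $\ell\to\infty$.
\end{theorem}

\begin{remark}[\textit{Concerning Theorems \ref{thm:main}--\ref{thm:points}}]\label{rem:main}\
\begin{enumerate}
\item \emph{Proof:} The threshold is such that a tight cluster of $m_1$ points occurs at a given place with probability $n^{-1+o(1)}$. Two long bars at the same place need $m_2\sim(1+\beta)m_1$ points, so they occur somewhere with probability $n^{-\beta+o(1)}$. This is the source of both bounds in Theorem~\ref{thm:main}.
\item \emph{Thresholds:} Lemma~\ref{lem:threshold} shows that $\ell_{n,\alpha}$ exists for large $n$ and that
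\begin{equation}\label{eq:threshold}
\ell_{n,\alpha}\sim\Big(\frac{k}{(d-k)\,\theta I}\cdot\frac{\log n}{\log\log n}\Big)^{1/k}.
\end{equation}
\item \emph{Earlier work:} For the \v Cech filtration, the asymptotics of $m_1$ and the constant in \eqref{eq:threshold} are due to \cite{BS26}, where $\theta$ appears as a covering constant. The transformation of the lifetimes by $\Lambda_n$ follows \cite[Remark 2.2]{HLO}.
\item \emph{What remains open:} For $k<d/2$, the bounds in (a) and (b) need not match. By (c), the gap is caused by bars with deathtime $O(n^{-1/d})$, where the vacant set may percolate. For the Vietoris--Rips filtration we do not prove that $\beta<1$.
\end{enumerate}
\end{remark}

\section{Convergence in the unbounded regime}\label{sec:3}

In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:universal} from the results of Sections~\ref{sec:4} and~\ref{sec:5}, whose proofs do not depend on it. Sections~\ref{sec:3.1} and~\ref{sec:3.2} state the lemmas, Section~\ref{sec:3.3} combines them, and Section~\ref{sec:3.4} proves them.

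Lifetimes are scale invariant, so we rescale to intensity of order one. Fix $A\ge1$. A \emph{model} is a Poisson point process $\PP$ with intensity function between $1/A$ and $A$, on a dilate $\T$ of $\T^d$ with volume between $n/A$ and $An$. We count only the bars whose deathtime is at most a tenth of the side length. All estimates are uniform over models. An event is \emph{negligible} if its probability is $O(n^{-p})$ for every $p$.

\subsection{Clusters, voids and the threshold}\label{sec:3.1}

Let $M_n=\frac k{d-k}\frac{\log n}{\log\log n}$. Consider a sequence $\ell=\ell(n)$ with $m:=m_1(\ell)\sim uM_n$ for some $u>0$, and call $\ell$-long bars \emph{long}. Put
\[
r_n=(\log n)^{1/d}\log\log n,\qquad b_n=r_n/\ell,\qquad R_n=(\log n)^3 .
\]
By Theorem~\ref{thm:points}, $\ell=(\log n)^{1/k+o(1)}$ and $b_n^d=(\log n)^{1-d/k+o(1)}$. A finite set $Y$ is \emph{$b$-connected} if $K_b(Y)$ is connected, and $x_Y$ denotes the center of the smallest ball containing $Y$. A \emph{cluster} is a maximal $b_n$-connected subset of $\PP$. It is \emph{big} if it has at least $m$ points, and \emph{small} otherwise. A \emph{$t$-void} is a point of $\T\setminus\PP^{\delta t}$.

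\begin{lemma}[Connected sets]\label{lem:clusters}
Let $b\le b_n$ and $j\le\log n+1$, and let $Y$ run over the $b$-connected $j$-subsets of $\PP$. For measurable $g\ge0$,
\[
\E\sum_Yg(x_Y,\PP\setminus Y)\le A(Cb^d)^{j-1}\int_\T\E\,g(x,\PP)\,\dd x .
\]
If $j\sim vM_n$, the factor in front of the integral is $n^{-v+o(1)}$ for $b=b_n$. It is $n^{-vd/(d-k)+o(1)}$ for $b=s/\ell$ with $s$ fixed.
\end{lemma}

\begin{lemma}[Regular configurations]\label{lem:regular}
There is $s=s(d,A)$ such that the following hold outside a negligible event.
\begin{enumerate}[label=(G\arabic*)]
\item Every long bar has deathtime at most $r_n$.
\item Every cluster has at most $\log n$ points.
\item For all $t\in[s/2,r_n]$, every sequence of $t$-voids with steps of length at most $20t$ has diameter at most $t(\log n)^2$.
\end{enumerate}
\end{lemma}

We fix this $s$. For $Q\subseteq\PP$ and $b\le b_n$, sorting simplices by their cluster gives a decomposition $Z_k(K_b(Q))=Z_b^{\rm small}(Q)\oplus Z_b^{\rm big}(Q)$. Small clusters embed isometrically in $\R^d$. Hence Lemma~\ref{lem:witness} and the definition of $m$ give
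\begin{equation}\label{eq:small}
r(\gamma,Q)<\ell b\qquad\text{for all }\gamma\in Z_b^{\rm small}(Q).
\end{equation}
Consider the representatives of the long bars of $Q$ with deathtime at most $r_n$. A nonempty sum of them with latest birthtime $b$ survives until time $\ell b$. By \eqref{eq:small}, their big parts are therefore linearly independent. So under (G2), if $N$ is the number of big clusters,
\begin{equation}\label{eq:count}
\#\{\text{long bars of $Q$ with deathtime at most }r_n\}\le N(\log n)^{k+1}.
\end{equation}

\begin{lemma}[Planting]\label{lem:planting}
Let $j\in\{1,2\}$, $v_1=u$, $v_2=(1+\beta)u$ and $\e>0$. For large $n$ and every $x\in\T$, there is an event of probability at least $n^{-v_j-\e}$, determined by $\PP\cap B(x,R_n)$, on which $\PP$ has $j$ long bars with deathtime at least $s$ and center in $B(x,R_n)$.
\end{lemma}

\begin{lemma}[Threshold]\label{lem:threshold}
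The threshold $\ell_{n,\alpha}$ exists for large $n$, and $m_1(\ell_{n,\alpha})\sim M_n$.
\end{lemma}

\subsection{A local approximation}\label{sec:3.2}

In the remaining lemmas $\ell=\ell_{n,\alpha}$, so that $u=1$. Let $\eta$ be the point process of the pairs (center, lifetime) of the long bars of $\PP$. Let $\eta^s$ be the part that comes from bars with deathtime at least $s$. For each cluster $Y$ with $m\le|Y|\le\log n$, take the long bars of
\[
Q_Y=\PP\cap B(x_Y,R_n)
\]
with deathtime in $[s,r_n]$. Let $\hat\eta$ be the point process of the pairs (center, lifetime) of all these bars. The atoms of $\hat\eta$ with center in a set $U$ are determined by $\PP\cap U^{2R_n}$.

If $k=d-1$, a small cycle on the torus can be filled from the outside as well as from the inside. To control this, let $\tau(x)$ be the least $t\le r_n$ for which $K_t(\PP)$ has a $d$-chain $c$ such that no simplex of $\partial c$ meets $B(x,R_n)$ and $\real c\neq0$ in $H_d(\T,\T\setminus B(x,R_n))$. If there is no such $t$, let $\tau(x)=\infty$. Simplices that miss the ball can be discarded, so $\tau(x)$ is determined by $\PP\cap B(x,2R_n)$. It can only decrease when points are added.

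\begin{lemma}[Separation]\label{lem:separation}
The following hold with probability at least $1-n^{-1+o(1)}$.
\begin{enumerate}[label=(G\arabic*),start=4]
\item Any two big clusters are at distance more than $10R_n$.
\item If $k=d-1$, there is a point $x_*$ such that $B(x_*,2R_n)$ meets no big cluster and $\tau(x_*)\ge\tau(x_Y)$ for every big cluster $Y$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Locality]\label{lem:locality}
If (G1)--(G5) hold, then $\eta^s=\hat\eta$.
\end{lemma}

\begin{lemma}[Error of approximation]\label{lem:error}
We have $\E[\dtv(\eta,\eta^s)]\le n^{-k/(d-k)+o(1)}$ and $\E[\dtv(\eta^s,\hat\eta)]\le n^{-1+o(1)}$.
\end{lemma}

\begin{lemma}[$\hat\eta\approx$ Poisson]\label{lem:poisson}
Every Poisson point process $\zeta'$ on $\T\times[\ell,\infty)$ with finite intensity measure satisfies $\dkr(\hat\eta,\zeta')\le\dtv(\E\hat\eta,\E\zeta')+n^{-\beta+o(1)}$.
\end{lemma}

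\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:universal}}\label{sec:3.3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dilate $\PP_n$ by $n^{1/d}$. Recall that $\beta\le1$, and that the distance between two intensity measures is at most the expected distance between the processes. By Lemmas~\ref{lem:error} and~\ref{lem:poisson}, $\eta^s$ is within $n^{-\beta+o(1)}$ of the Poisson point process with the same intensity measure. The same holds for $\eta$, with the additional error $n^{-k/(d-k)+o(1)}$. By stationarity and assumption T, forgetting the lifetimes gives (a) and the upper bound in (c). Lemma~\ref{lem:error} also gives $\alpha_n\to\alpha$.

For the lower bounds, apply Lemma~\ref{lem:planting} with $j=2$ in $n^{1-o(1)}$ disjoint balls. By independence, with probability at least $n^{-\beta-o(1)}$, both $\eta$ and $\eta^s$ have two atoms whose centers are within $2R_n$ of each other. For a stationary Poisson point process on $\T$ with a bounded expected number of atoms, this event has probability $O(R_n^d/n)$. If $\beta<1$, the two probabilities differ by at least $n^{-\beta-o(1)}$.
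\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\pi_n$ be the measure on $[\ell,\infty)$ with $\pi_n([y,\infty))=\Lambda_n(y)$. By Proposition~\ref{prop:generic}, its image under $\Lambda_n$ is Lebesgue measure on $[0,\alpha]$. So for $\kappa\equiv1$, the claim follows from the previous proof.

In general, choose $A$ with $1/A\le\kappa\le A$. Dilating $\PP_{n\kappa}$ by $n^{1/d}$ gives a model with intensity function $\kappa_n(x)=\kappa(n^{-1/d}x)$. Since $\beta\ge1/d$ and $k/(d-k)>1/d$, Lemmas~\ref{lem:error} and~\ref{lem:poisson} reduce the claim to
\begin{equation}\label{eq:intensity}
\dtv\big(\E\hat\eta,\ n^{-1}\kappa_n(x)\dd x\otimes\pi_n\big)\le n^{-1/d+o(1)} .
\end{equation}
For $a\in[1/A,A]$, the model of constant intensity $a$ on the torus of volume $n/a$ is a dilate of $\PP_n$. Let $\hat\eta_a$ be its local approximation. By stationarity, $\E\hat\eta_a=n^{-1}a\,\dd x\otimes\pi_{n,a}$ for some measure $\pi_{n,a}$. By Lemma~\ref{lem:error}, $\dtv(\pi_{n,a},\pi_n)\le n^{-1/d}$ for large $n$, uniformly in $a$.

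Partition $\T$ into cubes $U$ of side between $1$ and $2$, and let $a$ be a value of $\kappa_n$ on $U$. On $U^{2R_n}$ we have $|\kappa_n-a|\le CR_nn^{-1/d}$. The likelihood ratio of the Poisson processes with intensities $\kappa_n$ and $a$ on this set is $\exp(\int(a-\kappa_n))\prod_p(\kappa_n(p)/a)$. It equals $1+O(n^{-1/d}R_n^{d+2})$ for configurations with at most $R_n^{d+1}$ points. By the Poisson tail bound, the other configurations contribute $O(n^{-2})$ to either intensity measure. Over $U$, the processes $\hat\eta$ and $\hat\eta_a$ are given by the same function of the configuration in $U^{2R_n}$. Hence their intensity measures over $U$ differ by at most $n^{-1-1/d+o(1)}$. Summing over the $O(n)$ cubes proves \eqref{eq:intensity}.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:clusters} to \ref{lem:poisson}}\label{sec:3.4}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
This is the spanning tree bound used in \cite{BKS17,HLO}. Apply Mecke's formula and bound the intensity by $A$. By translation invariance, the integral over $Y$ factors into an integral over $x_Y$ and the volume of the $b$-connected $j$-tuples with one point fixed. By Cayley's formula, this volume is at most $j^{j-2}(\omega_d(2b)^d)^{j-1}$. It remains to use $j^{j-2}/j!\le\mathrm e^{j-1}$, and to insert the values of $b$.
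\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
A union bound over a grid shows that $\PP^{r_n/2}=\T$ outside a negligible event. Suppose that this holds and that a long bar $[b,r)$ has $r>r_n$. Its representative lies in $\mathsf C_{2b}(\PP)\subseteq\mathsf C_{r/2}(\PP)$ and bounds in $\mathsf C_{2r}(\PP)$. At both radii $r/2$ and $2r$, the balls are convex and cover $\T$. By the nerve lemma, the inclusion of these two complexes is an isomorphism in homology. So the representative bounds in $\mathsf C_{r/2}(\PP)\subseteq K_{r/2}(\PP)$, a contradiction. This proves (G1). Property (G2) follows from Lemma~\ref{lem:clusters} with $j=\lfloor\log n\rfloor+1$.

For (G3), let $t'$ be the power of two with $t'\le t<2t'$. Tile $\T$ by cubes of diameter between $\delta t'/2$ and $\delta t'$. Every $t$-void lies in an empty cube. After erasing loops, a sequence violating (G3) gives $j=\lceil(\log n)^2/50\rceil$ distinct empty cubes, each within $40t'$ of the previous one. This has probability at most $Cn\,C^j\exp(-js^d/C)$. For large $s$, the sum of these bounds over $t'$ is $O(n^{-p})$ for every $p$.
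\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planting}]
We plant an isolated configuration, as in \cite{BKS17,BS26}. Consider $j=2$; for $j=1$, omit the second cycle. Fix a small $\e'>0$, and take $T_1,T_2,\lambda$ that attain $J$ up to $\e'$. Apply Lemma~\ref{lem:discrete} with $b=(1-2\e')/\ell$. This gives cycles $\gamma_1,\gamma_2$ on a set $P\subseteq B(0,D)$ with $|P|\le(v_2+C\e')M_n$, where $D\ge1$ does not depend on $n$.

Let $P'$ be a finite set within Hausdorff distance $\e'/\ell$ of $P$, and let $f\colon P\to P'$ be a nearest-point map. Applying (S) in both directions gives $r(f\gamma_i,P')\ge r(\gamma_i,P)-\e'/\ell$. Hence $f\gamma_1,f\gamma_2$ form an $\ell$-pair with $b_1=(1-\e')/\ell$ and $b_2=\lambda b_1$. By Lemma~\ref{lem:witness}, $P'$ has two long bars with deathtime at least $1-\e'$.

Put $h=(\log n/\log\log n)^{1/d}$, and take a grid of cubes of diameter $\e'h/\ell$. Consider the event that each cube containing a point of $x+hP$ contains a point of $\PP$, while the rest of $B(x,20Dh)$ is empty. Its probability is at least
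\[
\mathrm e^{-Ch^d}(\log n)^{(1-d/k+o(1))|P|}\ge n^{-v_2-C\e'-o(1)} .
\]
On this event, the planted points lie in $B(x,2Dh)$. They span a full simplex at time $2Dh$, and at that time they are not yet joined to any other point. So their bars are bars of $\PP$. Two of them are long and have deathtime at least $(1-\e')h\ge s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Define $\ell$ by $\theta I\ell^k=uM_n$. If $u<1$, then Lemma~\ref{lem:planting}, applied in disjoint balls, gives $\Lambda_n(\ell)\ge n^{1-u-o(1)}\to\infty$. Now let $u>1$. Then $\E N\le n^{1-u+o(1)}$ by Lemma~\ref{lem:clusters}. There are never more than $|\PP|^{k+1}$ bars, so negligible events contribute $o(1)$ to $\Lambda_n(\ell)$ by the Cauchy--Schwarz inequality. Hence (G1), (G2) and \eqref{eq:count} give $\Lambda_n(\ell)\to0$. Since $\Lambda_n$ is nonincreasing and, by Proposition~\ref{prop:generic}, continuous, the claim follows.
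\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
If (G4) fails, there are two disjoint $b_n$-connected $m$-sets within distance $10R_n$. Applying Lemma~\ref{lem:clusters} twice bounds the probability of this by $CnR_n^d\,n^{-2+o(1)}$.

For (G5), fix $\e\in(0,1)$ and choose a quantile $t_n\in[0,\infty]$ with
\[
\int_\T\Prob(\tau(x)>t_n)\,\dd x\le n^\e\le\int_\T\Prob(\tau(x)\ge t_n)\,\dd x .
\]
If $\tau(x_Y)>t_n$, this remains true after removing $Y$ from $\PP$. We sum Lemma~\ref{lem:clusters} over $m\le j\le\log n$ and use (G2). It follows that all big clusters satisfy $\tau(x_Y)\le t_n$, except with probability $n^{-1+\e+o(1)}$.

Let $F_x$ be the event that $\tau(x)\ge t_n$ and that $\PP\cap B(x,3R_n)$ has no $b_n$-connected $m$-subset. By Lemma~\ref{lem:clusters}, $\int\Prob(F_x)\,\dd x\ge n^\e-n^{o(1)}$. Take a lattice in $\T$ with spacing between $7R_n$ and $8R_n$. By averaging, it has a translate $(x_i)$ with $\sum_i\Prob(F_{x_i})\ge n^{\e-o(1)}$. The events $F_{x_i}$ are independent, so outside a negligible event one of them occurs. The corresponding point serves as $x_*$.
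\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:locality}]
Let $t\in[s/2,r_n]$, and let $\gamma_Y\in Z_k(K_{b_n}(Y))$ be given for each big cluster $Y$. We first prove that
\begin{equation}\label{eq:local}
\sum_Y\gamma_Y\in B_k(K_t(\PP))\quad\Longrightarrow\quad\gamma_Y\in B_k(K_t(Q_Y))\ \text{ for every }Y .
\end{equation}
Let $\sum_Y\gamma_Y=\partial c$, and let $\Gamma_Y$ be the cone over $\real{\gamma_Y}$ with apex $x_Y$. By (G2), it lies in $B(x_Y,\log n)$. Then $\Sigma=\real c+\sum_Y\Gamma_Y$ is a singular $(k+1)$-cycle of $\T$. Fix $Y$ and put $B=B(x_Y,R_n)$.

\smallskip\noindent\emph{Choice of the filling:} We claim that $K_t(\PP)$ has a chain $c'$ such that no simplex of $\partial c'+\gamma_Y$ meets $B$ and
\begin{equation}\label{eq:degree}
\real{c'}+\Gamma_Y=0\quad\text{in }H_{k+1}(\T,\T\setminus B).
\end{equation}
This group vanishes unless $k=d-1$. By (G4), $c'=c$ therefore works unless $k=d-1$ and $\Sigma$ is the fundamental class. In that case, the chain $c$ shows that $\tau(x_*)\le t$. By (G5) we get $\tau(x_Y)\le t$, and we add to $c$ the chain from the definition of $\tau(x_Y)$.

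\smallskip\noindent\emph{Cutting the filling:} Add to $B(x_Y,\log n)$ all $t$-voids that can be reached from it through $t$-voids by steps of length at most $20t$. Let $S$ be the closure of the resulting set, and let $f=\dist(\cdot,S)$. By (G3), $S\subseteq B(x_Y,R_n/2)$. By construction, $W=\{0<f<20t\}$ contains no $t$-void.

Write $c'=c_{\rm in}+c_{\rm out}$, where $c_{\rm in}$ consists of the simplices with a vertex in $\{f\le10t\}$. The cycle
\[
\gamma=\partial c_{\rm in}+\gamma_Y=\partial c_{\rm out}+(\partial c'+\gamma_Y)
\]
lies in $\{f\le12t\}$ by the first expression and in $\{f\ge8t\}$ by the second. So it lies in $W$, and $\real{c_{\rm in}}+\Gamma_Y$ is a relative cycle of $(S\cup W,W)$. By excision, $H_{k+1}(S\cup W,W)\cong H_{k+1}(\T,\T\setminus S)$. Since $c_{\rm out}$ avoids $S$, \eqref{eq:degree} shows that this relative cycle is trivial. Hence its boundary $\real\gamma$ bounds in $W$. By Lemma~\ref{lem:filling}, $\gamma$ bounds in $K_t(Q_Y)$, and then so does $\gamma_Y=\gamma+\partial c_{\rm in}$. This proves \eqref{eq:local}.

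\smallskip\noindent\emph{Comparison of the bars:} Let $r\in[s,r_n]$ and $b\le r/\ell$. The number of bars of $Q\subseteq\PP$ with birthtime at most $b$ and deathtime $r$ is the jump at $t=r$ of the dimension of $Z_k(K_b(Q))\cap B_k(K_t(Q))$. By \eqref{eq:small}, we may replace $Z_k(K_b(Q))$ by $Z^{\rm big}_b(Q)$ without changing the jump. By (G4) and \eqref{eq:local},
\[
Z_b^{\rm big}(\PP)\cap B_k(K_t(\PP))=\bigoplus_YZ_b^{\rm big}(Q_Y)\cap B_k(K_t(Q_Y))\qquad\text{for }t\in[s/2,r_n].
\]
Together with (G1), this shows that $\eta^s$ and $\hat\eta$ count the same intervals with the same multiplicities. Finally, the deathtime determines the center.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Iterating Lemma~\ref{lem:clusters} gives $\Prob(N\ge j)\le(n^{o(1)})^j/j!$ for all $j$. So for every $\e>0$, the event $\{N>n^\e\}$ is negligible. Under (G1) and (G2), \eqref{eq:count} gives $|\eta|+|\hat\eta|\le2N^2(\log n)^{k+1}$, and we always have $|\eta|+|\hat\eta|\le2|\PP|^{k+2}$. Hence, for every event $F$,
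\begin{equation}\label{eq:moment}
\E\big[(|\eta|+|\hat\eta|)^2\mathbf 1_F\big]\le n^{o(1)}\Prob(F)+O(n^{-2}).
\end{equation}
The second claim now follows from Lemmas~\ref{lem:regular}, \ref{lem:separation} and~\ref{lem:locality}. If $\eta\ne\eta^s$, some long bar is born before time $s/\ell$. The argument for \eqref{eq:small} then shows that $\PP$ has an $(s/\ell)$-connected $m$-subset. By Lemma~\ref{lem:clusters}, this has probability at most $n^{1-d/(d-k)+o(1)}=n^{-k/(d-k)+o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
The restrictions of $\hat\eta$ to sets of centers at distance more than $4R_n$ are independent. So the reduced Palm version at an atom with center $z$ has the same law as $\hat\eta$ outside $B(z,5R_n)$. Couple the two processes so that they agree there. Call two atoms \emph{close} if their centers are within $5R_n$. Then the integral in \eqref{eq:stein} is at most $E_1+E_2$, where $E_1$ is the $(\E\hat\eta\otimes\E\hat\eta)$-measure of the close pairs and $E_2$ is the expected number of ordered pairs of distinct close atoms.

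By Lemma~\ref{lem:clusters} and \eqref{eq:moment}, $\E|\hat\eta|\le n^{o(1)}$, and the expected number of atoms with center in a given ball of radius $5R_n$ is at most $n^{-1+o(1)}$. So $E_1\le n^{-1+o(1)}$.

Suppose that (G4) holds and that there are two close atoms. They come from the same cluster $Y$, and their representatives form an $\ell$-pair of $Q_Y$ with $b_2\le b_n$. By \eqref{eq:small}, the big parts of these cycles still form an $\ell$-pair. They have all their vertices in $Y$, so they form an $\ell$-pair of $Y$. By Lemma~\ref{lem:witness} and Theorem~\ref{thm:points},
\[
|Y|\ge m_2(\ell)\sim(1+\beta)M_n .
\]
By Lemma~\ref{lem:clusters}, such a cluster exists with probability at most $n^{-\beta+o(1)}$. Hence Lemma~\ref{lem:separation} and \eqref{eq:moment} give $E_2\le n^{-\beta+o(1)}$.
\end{proof}

\section{The number of points in large-lifetime cycles}\label{sec:4}

This section proves Theorem~\ref{thm:points}. We state two lemmas that translate between polyhedral cycles and point clouds, deduce the theorem, and then prove the lemmas.

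\subsection{From volumes to point counts and back}

\begin{lemma}[Discretization]\label{lem:discrete}
Let $T_1,T_2$ be polyhedral $k$-cycles, $X$ the union of their supports, $\lambda\ge1$ and $\e>0$. For all small $b$, there are a finite set $P\subseteq X$ and cycles $\gamma_1\in Z_k(K_b(P))$, $\gamma_2\in Z_k(K_{\lambda b}(P))$ such that
\[
b^k|P|\le\theta\,\EE_\lambda(T_1,T_2)+\e\qquad\text{and}\qquad r(\gamma_i,P)\ge\rho(T_i,X),\quad i=1,2,3 .
\]
\end{lemma}

\begin{lemma}[Tightening]\label{lem:tight}
Let $b_j\to0$ and $1\le\lambda_j\to\lambda<\infty$. Let $P_j\subseteq\R^d$ be finite with $b_j^k|P_j|$ bounded, and let $\gamma_{1,j}\in Z_k(K_{b_j}(P_j))$ and $\gamma_{2,j}\in Z_k(K_{\lambda_jb_j}(P_j))$. Let $\e>0$. For infinitely many $j$, there are polyhedral cycles $T_1,T_2$ in $P_j^\e$, homologous there to $\real{\gamma_{1,j}}$ and $\real{\gamma_{2,j}}$, such that
\[
\theta\,\EE_\lambda(T_1,T_2)\le b_j^k|P_j|+\e .
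\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:points}}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
The upper bounds follow from Lemma~\ref{lem:witness} and from Lemma~\ref{lem:discrete} with $b=1/\ell$. For $m_1$ we take $T_2=0$.

For the lower bounds, let $\ell_j\to\infty$ be a sequence along which $m_1(\ell)/\ell^k$, respectively $m_2(\ell)/\ell^k$, tends to its lower limit $a$. Take optimal sets $P_j$ with cycles as in Lemma~\ref{lem:witness}. Scale them so that the first birthtime is $b_j=1/\ell_j$.

\smallskip\noindent\emph{One bar:} Apply Lemma~\ref{lem:tight} with $\gamma_{2,j}=0$. By \eqref{eq:rho} and \eqref{eq:rho2}, $\rho(T_1,\spt T_1)\ge1-\e$. After a dilation, this gives $(1-\e)^k\theta I\le a+\e$.

\smallskip\noindent\emph{Two bars at comparable scales:} Write the second birthtime as $\lambda_jb_j$, and pass to a subsequence with $\lambda_j\to\lambda\in[1,\infty]$. If $\lambda<\infty$, the same argument gives $\rho(T_1,X)\ge1-2\e$ and $\rho(T_2,X),\rho(T_3,X)\ge(1-2\e)\lambda$. Hence $(1-2\e)^k\theta J\le a+\e$.

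\smallskip\noindent\emph{Two bars at different scales:} Let $\lambda=\infty$. The part of $\gamma_{1,j}$ on some component of $K_{b_j}(P_j)$ survives until time $1$. So $P_j$ has a $b_j$-connected subset $Y$ with $|Y|\ge m_1(\ell_j)$. Let $Y'$ be a maximal $\e\lambda_jb_j$-separated subset of $Y$. Unless $|Y'|=1$, the disjoint balls of radius $\e\lambda_jb_j/3$ around the points of $Y'$ each contain at least $\e\lambda_j/6$ points of $Y$. Thus $|Y'|=o(\ell_j^k)$.

Let $f$ move each point of $Y$ to its nearest point of $Y'$ and fix the other points. By (S), $f\gamma_{2,j}$ is a cycle on $(P_j\setminus Y)\cup Y'$ that is present at time $(1+\e)\lambda_jb_j$ and survives until time $\lambda_j$. Therefore
\[
|P_j|\ge m_1(\ell_j)+m_1\big(\ell_j/(1+\e)\big)-o(\ell_j^k).
\]
Letting $\e\to0$ gives $a\ge2\theta I$, and $2I\ge J$ by Theorem~\ref{thm:beta}.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:discrete} and \ref{lem:tight}}

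\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
Triangulate $X$ so that $T_1$ and $T_2$ are sums of $k$-faces. Constants may depend on $X$ and $\lambda$, but not on $L$. Fix a large $L$ for which $\nu(L)/L^k$ is close to $\theta$. Take an optimal chain spanning $(0,L)^k$, and keep only the simplices that meet the \emph{core} $[3,L-3]^k$. The resulting chain lies in the cube and has at most $\nu(L)$ vertices. It has degree $1$ over the core, and its boundary misses the core.

Pack the interior of each face of $T_1$ with a grid of cubes of side $Lb$, and that of each other face with a grid of cubes of side $L\lambda b$. Only an $O(Lb)$-neighborhood of the $(k-1)$-skeleton remains uncovered. Put a scaled copy of the above chain in each cube, and let $c_i$ be the sum of the copies in the faces of $T_i$, for $i=1,2$. Let $W$ be $X$ minus the cores. It has a $\delta b$-dense subset with at most $Cb^{-k}/L+CLb^{1-k}$ points. Let $P$ consist of this subset and the vertices of all copies. For large $L$ and small $b$, it satisfies the stated bound on $|P|$.

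By excision, a class in $H_k(X,W)$ is determined by its degrees over the cores. So $\real{c_i}$ and the cycle $T_i$ define the same class, and hence $\real{\partial c_i}$ bounds in $W$. Apply Lemma~\ref{lem:filling} with $t=b$ for $i=1$ and $t=\lambda b$ for $i=2$. It gives a chain $c_i'$ of $K_t(P)$ that lies within $Cb$ of $W$ and has $\partial c_i'=\partial c_i$. Set $\gamma_i=c_i+c_i'$.

Let $\varphi$ be a Lipschitz retraction of a neighborhood of the polyhedron $X$ onto $X$. Then $\varphi\real{c_i'}$ stays within $Cb$ of $W$. For large $L$, it misses the center of a cube in the middle of each face. So $\varphi\real{\gamma_i}$ and $T_i$ have the same degree on every face, and they are homologous in $X$. The simplices of $\varphi\real{\gamma_i}$ have diameter at most $Cb$ and the same vertices as those of $\gamma_i$. Thus $\gamma_i$ represents $[T_i]_t$ in $H_k(K_t(X))$ for $t\ge Cb$. By linearity this also holds for $i=3$. Since $P\subseteq X$, we get $r(\gamma_i,P)\ge\rho(T_i,X)$ for small $b$.
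\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
We regard a pair of chains as one chain with coefficients in $\Z_2^2$, normed by
\[
|(1,0)|=|(1,1)|=1,\qquad|(0,1)|=\lambda^{-k}.
\]
Its mass is then $\EE_\lambda$. Encoding weighted interfaces by a normed group is a device from \cite{WhiteF}.

\smallskip\noindent\emph{Step 1: Bounded mass.} Let $f_j$ be the nearest-point map from $P_j$ to a maximal $b_j$-separated subset. The cycles $f_j\gamma_{i,j}$ have simplices of diameter at most $Cb_j$, and each vertex belongs to at most $C$ of them. So the polyhedral cycle $S_j$ with components $S_j^i=\real{f_j\gamma_{i,j}}$ has mass at most $C$. It lies in $P_j^{Cb_j}$, and the straight-line homotopy shows that $S_j^i$ is homologous there to $\real{\gamma_{i,j}}$.

\smallskip\noindent\emph{Step 2: Compactness.} The sets $P_j$ need not have bounded diameter, so we work cube by cube. Fix a small $\vartheta>0$; the constants below do not depend on it. By (F4) and averaging, there is a translate of the unit grid whose cubes $Q$ satisfy $\sum_Q\bN(S_j\res Q)\le C$, and such that $S_j$ has no mass on the faces of the grid and mass at most $C\vartheta$ within distance $\vartheta$ of them. Call $Q$ \emph{heavy} if $\bN(S_j\res Q)>\vartheta$. By (F3), the part of $S_j$ in all other cubes has flat norm at most $C\vartheta^{1/k}$.

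There are at most $C/\vartheta$ heavy cubes. Pass to a subsequence along which their number is constant, enumerate them, and translate each to a fixed position. By (F1), along a further subsequence and for each heavy cube $Q$, the chains $S_j\res Q$ converge to a chain $S$ with summable flat distances. We may also assume that $b_j^k$ times the counting measure of $P_j\cap\operatorname{int}Q$ converges weakly to a measure $\mu$. We claim that
\begin{equation}\label{eq:liminf}
\theta\,\bM(S\res\operatorname{int}Q)\le\mu(Q).
\end{equation}

\smallskip\noindent\emph{Step 3: Projections.} Let $i\in\{1,2\}$, $w_1=1$ and $w_2=\lambda^{-k}$. Let $S^i$ be the $i$th component of $S$, a chain modulo $2$ with the usual mass. Let $B\subseteq\operatorname{int}Q$ be a ball with $\mu(\partial B)=0$ and $S_j\res B\to S\res B$. By (F4), this holds for every center and almost every small radius. We show that every orthogonal projection $\Pi$ onto a $k$-plane satisfies
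\begin{equation}\label{eq:projection}
\mu(B)\ge\theta\,w_i\,\bM\big(\Pi(S^i\res B)\big).
\end{equation}
Put $t_j=b_j$ if $i=1$ and $t_j=\lambda_jb_j$ if $i=2$. Let $c_j$ consist of the simplices of $\gamma_{i,j}$ that lie in $B$. Then $\Pi c_j$ is a chain of $K_{t_j}(\R^k)$. Let $D_j\subseteq\R^k$ be the $C_1b_j$-neighborhood of the projections of those points of $P_j$ that lie within $C_1b_j$ of $\partial B$. For a large constant $C_1$, the set $D_j$ contains the projection of the straight-line homotopy from $\real{\partial c_j}$ to $\real{f_j\partial c_j}$. It also contains the projection of $\real{f_jc_j}+S_j^i\res B$. Hence, almost everywhere outside $D_j$, the degree of $\real{\Pi c_j}$ equals the multiplicity of $\Pi(S_j^i\res B)$.

Tile $\R^k$ by cubes of side $Lt_j$. Since $\mu(\partial B)=0$, only $o(b_j^{-k})$ of them meet $D_j$. On each of the others, the degree is constant. For $k$-chains in $\R^k$, flat convergence is convergence in mass. So $\Pi c_j$ spans at least
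\[
\big(\bM(\Pi(S^i\res B))-o(1)\big)(Lt_j)^{-k}
\]
cubes, after rescaling by $t_j$. Each of them contains at least $\nu(L)$ points of $\Pi(P_j\cap B)$. Multiply by $b_j^k$, let $j\to\infty$, and then let $L\to\infty$. This proves \eqref{eq:projection}.

\smallskip\noindent\emph{Step 4: Densities.} By (F2), $S^i$ is given by a rectifiable set $E_i$. At $\HH^k$-almost every $x\in E_i$, this set agrees with a $C^1$ manifold up to a set of density zero. If $\Pi$ projects onto the tangent plane, then $\bM(\Pi(S^i\res B(x,a)))\sim\omega_ka^k$ as $a\to0$. So \eqref{eq:projection} and differentiation of measures give $\mu\ge\theta w_i\HH^k\res E_i$ on $\operatorname{int}Q$. Using this on $E_1$ with $i=1$ and on $E_2\setminus E_1$ with $i=2$ proves \eqref{eq:liminf}.

\smallskip\noindent\emph{Step 5: Back to polyhedral cycles.} By lower semicontinuity, the limits $S$ have total mass at most $C\vartheta$ on the boundaries of their cubes. Approximate each of them by a polyhedral chain as in (F1), translate back, and add. By \eqref{eq:liminf}, for large $j$ in the subsequence, $S_j$ is within flat distance $C\vartheta^{1/k}$ of a polyhedral chain of mass at most $b_j^k|P_j|/\theta+C\vartheta$. Thus there is a polyhedral $(k+1)$-chain $V$ with
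\[
\bM(V)\le C\vartheta^{1/k}\qquad\text{and}\qquad\theta\,\bM(S_j+\partial V)\le b_j^k|P_j|+C\vartheta^{1/k}.
\]
Let $g$ be the distance to $P_j$ in the maximum norm. Its sublevel sets are polyhedra. By (F4), there is a level $a$ between $\e/(2\sqrt d)$ and $\e/\sqrt d$ at which the slice of $V$ has mass at most $C\vartheta^{1/k}/\e$. The polyhedral cycle
\[
(T_1,T_2)=S_j+\partial\big(V\res\{g\le a\}\big)
\]
is homologous to $S_j$ in $P_j^\e$. For large $j$, it is the sum of $(S_j+\partial V)\res\{g\le a\}$ and the slice. Choosing $\vartheta$ small in terms of $\e$ completes the proof.
\end{proof}

\section{Verifying assumptions and computing the exponent}\label{sec:5}

We first check that centers and thresholds are well defined. The three propositions that follow prove Theorem~\ref{thm:beta}.

\subsection{Centers and thresholds}

\begin{proposition}[Assumption T]\label{prop:generic}
Almost surely, every deathtime $r\le1/10$ is the circumradius of a unique affinely independent set of Poisson points of diameter at most $1/5$. The function $\Lambda_n$ is continuous on $(1,\infty)$ and tends to $0$ at infinity.
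\end{proposition}
\begin{proof}
A simplex enters the filtration at half the length of its longest edge, or at the radius of its smallest enclosing ball. In both cases this is the circumradius of an affinely independent subset. Of two distinct such sets, one contains a point that the other does not. Its squared circumradius is a nonconstant rational function of this point, so its level sets are null sets. By Mecke's formula, for each fixed $\ell\ge1$, almost surely no two of these circumradii have ratio $\ell$. The case $\ell=1$ gives uniqueness. The statements on $\Lambda_n$ follow by dominated convergence.
\end{proof}

\subsection{The exponent in general dimension}

\begin{proposition}[One cycle]\label{prop:I}
We have $\sigma_k\le I<\infty$, with $I=\sigma_k$ for the \v Cech filtration.
\end{proposition}
\begin{proof}
The convex hull of a simplex of $\mathsf C_t(X)$ lies in $X^t$. So if $X\subseteq\R^{k+1}$ and $T$ has odd winding number about $p\in\R^{k+1}$, then for the \v Cech filtration
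\begin{equation}\label{eq:winding}
\rho(T,X)\ge\dist(p,X).
\end{equation}
Polytopes circumscribed about the unit ball now give $I\le\sigma_k$. Since $K_t\subseteq\mathsf C_{2t}$, they give $I\le2^k\sigma_k$ in the Vietoris--Rips case.

The lower bound is the sharp filling radius inequality of Bombieri and Simon \cite{BoSi}, see also \cite[\S8]{Gromov}. We recall the argument, which works modulo $2$. Let $X=\spt T$ and $\rho(T,X)\ge1$, and let $S$ be a flat chain of least mass with $\partial S=T$. Let $t<1$. By (F3) and \eqref{eq:rho}, $S$ is not supported in $X^t$. By (F2), it therefore has density one at some point outside $X^t$, which we take as the origin. Put $V(a)=\bM(S\res B(0,a))$. Comparing $S\res B(0,a)$ with the cone over its boundary and using (F4), we get for almost every $a$
\[
(k+1)V(a)\le aV'(a)+\int_{X\cap B(0,a)}|x|\,\dd\HH^k(x).
\]
Divide by $a^{k+2}$ and integrate over $(0,\infty)$. The function $V$ is increasing and bounded, and $a^{-k-1}V(a)\to\omega_{k+1}$ as $a\to0$. Hence $(k+1)\omega_{k+1}\le\int_X|x|^{-k}\,\dd\HH^k\le t^{-k}\HH^k(T)$. Now let $t\to1$.
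\end{proof}

\begin{proposition}[Two cycles]\label{prop:J}
We have $\frac32I\le J\le2I$. For the \v Cech filtration, $J<2I$, and $J\le\frac{8\pi}3+2\sqrt3$ if $k=1$.
\end{proposition}
\begin{proof}
Two distant copies of one cycle give $J\le2I$. For the lower bound, let $T_1,T_2,\lambda$ be as in the definition of $J$. By scaling, $\HH^k(T_1)\ge I$ and $\HH^k(T_2),\HH^k(T_3)\ge\lambda^kI$. Almost every point of $T_1$ lies in exactly one of $T_2$ and $T_3$, so
\[
\HH^k(T_1)+2\HH^k(T_2\setminus T_1)=\HH^k(T_2)+\HH^k(T_3)\ge2\lambda^kI .
\]
Since $\lambda\ge1$, it follows that
\[
\EE_\lambda(T_1,T_2)\ge\tfrac12\HH^k(T_1)+\tfrac12\lambda^{-k}\big(\HH^k(T_1)+2\HH^k(T_2\setminus T_1)\big)\ge\tfrac32I .
\]

For the \v Cech filtration, take a unit ball in $\R^{k+1}$ and a tangent $k$-disc of radius $h<1$, centered at the point of tangency. The boundary of their convex hull differs from the sphere only over a cap of angular radius $2\arctan h$. There, the radial projection has Jacobian $1+O(h^2)$. So this boundary has area $\sigma_k+O(h^{k+2})$. Let $T_1$ be this boundary, and let $T_2$ be its mirror image in the tangent hyperplane. They share the disc, so
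\[
\EE_1(T_1,T_2)=2\sigma_k-\omega_kh^k+O(h^{k+2}).
\]
Approximate the convex hull from outside by polytopes in the same half-space. By \eqref{eq:winding}, the resulting pairs are admissible for $J$ with $\lambda=1$. Small $h$ gives $J<2\sigma_k$. For $k=1$, the exact value of $\EE_1(T_1,T_2)$ is $4\pi+6h-8\arctan h$, and we take $h=1/\sqrt3$.
\end{proof}

\subsection{The exponent in the plane}

\begin{proposition}[Two loops]\label{prop:plane}
For $d=2$ and the \v Cech filtration, $J=\frac{8\pi}3+2\sqrt3$. Hence $\beta=\frac13+\frac{\sqrt3}\pi$.
\end{proposition}
\begin{proof}
Only the lower bound remains. Let $T_1,T_2,\lambda$ be as in the definition of $J$.

\smallskip\noindent\emph{Two empty discs:} Let $\Omega_i$ be the set of points about which $T_i$ has odd winding number. If $\Omega_i\subseteq X^t$, then $T_i$ bounds in $X^t$, and $\rho(T_i,X)\le t$ by \eqref{eq:rho}. So $\Omega_1$ has a point at distance at least $1$ from $X$. Likewise, $\Omega_2$ and $\Omega_1\mathbin\triangle\Omega_2$ have points at distance at least $\lambda$ from $X$. We claim that we may assume that there are
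\[
p_1\in\Omega_1\setminus\Omega_2,\quad p_2\in\Omega_2\setminus\Omega_1\qquad\text{with}\qquad\dist(p_1,X)\ge1,\quad\dist(p_2,X)\ge\lambda .
\]
If $\Omega_2\setminus\Omega_1$ has a point at distance at least $\lambda$, it suffices to replace $T_2$ by $T_3$ if necessary, which does not change $\EE_\lambda$. Otherwise, both $\Omega_1\cap\Omega_2$ and $\Omega_1\setminus\Omega_2$ have such a point. Then we pass to the triple $(T_2/\lambda,T_3/\lambda,1)$, whose energy is $\HH^1(X)/\lambda\le\EE_\lambda(T_1,T_2)$.

The open discs $D_1,D_2$ with centers $p_1,p_2$ and radii $1,\lambda$ lie in different components of $\R^2\setminus X$, so they are disjoint. Put $w=1/\lambda$, and note that $\EE_\lambda=(1-w)\HH^1(T_1)+w\HH^1(X)$. Place $p_1$ at the origin and $p_2$ on the positive horizontal axis. By symmetry, it suffices to show that the open upper half-plane contributes at least $\frac{4\pi}3+\sqrt3$ to $\EE_\lambda$.

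\smallskip\noindent\emph{Reduction to a tripod:} Outside the discs, the axis consists of a left ray, a middle segment and a right ray. The part $T_i^+$ of $T_i$ above the axis is a finite graph. Its odd vertices are the endpoints of the intervals in which $\Omega_i$ meets the axis from above. Modulo $2$, the numbers of odd vertices on the three pieces are therefore $(1,1,0)$ for $T_1^+$ and $(0,1,1)$ for $T_2^+$.

Collapse the vertical strip between the discs, so that they touch at $q_0=(1,0)$. Then project onto the closed convex hull of the two discs. The composition $\Phi$ is $1$-Lipschitz and maps points outside the open discs to points outside the open discs. It sends the three pieces of the axis to $q_-=(-1,0)$, $q_0$ and $q_+=(1+2\lambda,0)$. By the parity count, $\Phi(T_1^+)$ contains an arc from $q_-$ to $q_0$, and $\Phi(T_2^+)$ contains an arc from $q_+$ to $q_0$. Stop the second arc when it first meets the first one, at a point $q$. The contribution of the upper half-plane is then at least
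\[
F(q)=\varrho(q,q_-)+\varrho(q,q_0)+w\,\varrho(q,q_+).
\]
Here $\varrho$ is the length metric of the closed Jordan domain obtained by removing the two open discs from a large upper half-disc.

\smallskip\noindent\emph{The optimal tripod:} A closed Jordan domain with rectifiable boundary is a CAT(0) space in its length metric \cite{Bishop}. In particular, its local geodesics are shortest paths. Define acute angles $\phi$ and $\psi$ by $\sin\phi=w/2$ and $\sin\psi=1/(1+w)$, so that $\phi\le\pi/6\le\psi$. Let $q^*$ be the point with polar coordinates $(1/\cos\phi,\psi)$.

The shortest paths from $q^*$ to $q_0$ and to $q_-$ follow a tangent of length $\tan\phi$ to $\partial D_1$, and then arcs of length $\psi-\phi$ and $\pi-\psi-\phi$. They avoid $D_2$, because the first coordinate of $q^*$ is at most $1$. The ray from the origin through $q^*$ touches $\partial D_2$ at distance $\sqrt{1+2\lambda}>1/\cos\phi$. The shortest path to $q_+$ follows this ray and then an arc of length $\lambda(\pi/2+\psi)$. Since $w=2\sin\phi$, the initial unit directions of the three paths satisfy $e_-+e_0+we_+=0$.

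Let $v$ be the initial direction of the shortest path from $q^*$ to $q$. The CAT(0) law of cosines \cite[Chapter II.1]{BH} gives $\varrho(q,q_i)\ge\varrho(q^*,q_i)-\varrho(q^*,q)\,v\cdot e_i$ for $i\in\{-,0,+\}$. Adding these inequalities with weights $1,1,w$ yields
\[
F(q)\ge F(q^*)=\frac{3\pi}2-2\arcsin\frac w2+\arcsin\frac1{1+w}+\sqrt{w^2+2w}.
\]
The derivative of the right-hand side with respect to $w$ is
\[
\frac{\sqrt{w^2+2w}}{1+w}-\frac2{\sqrt{4-w^2}}<0 .
\]
So its minimum over $(0,1]$ is attained at $w=1$, where it equals $\frac{4\pi}3+\sqrt3$.
\end{proof}

\section{Examples}\label{sec:6}

\begin{example}[\textit{The largest lifetime}]
Let $\kappa$ be as in Theorem~\ref{thm:universal}, and let $\ell_n^{(1)}$ be the largest lifetime among the bars of $\PP_{n\kappa}$ in degree $k$ with deathtime at most $1/10$. The void probabilities in Theorem~\ref{thm:universal} give, for every $\alpha>0$,
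\[
\Prob\big(\Lambda_n(\ell_n^{(1)})>\alpha\big)=\Prob\big(\ell_n^{(1)}<\ell_{n,\alpha}\big)\longrightarrow\mathrm e^{-\alpha}.
\]
Thus $\Lambda_n(\ell_n^{(1)})$ is asymptotically standard exponential. Since $\Lambda_n$ does not involve $\kappa$, a test based on the largest lifetime can be calibrated on uniform samples and keeps its asymptotic level for every such density. Moreover, the right-hand side of \eqref{eq:threshold} does not depend on $\alpha$. Hence
\[
\ell_n^{(1)}\Big(\frac{\log\log n}{\log n}\Big)^{1/k}\longrightarrow\Big(\frac k{(d-k)\,\theta I}\Big)^{1/k}\qquad\text{in probability}.
\]
For the \v Cech filtration, this is the torus version of the law of large numbers in \cite{BS26}. For the Vietoris--Rips filtration, it proves the torus version of the conjecture in \cite{BKS17,BS26}.
\end{example}

\begin{example}[\textit{Loops}]
Let $k=1$. The edges of $K_1(\R)$ are the pairs at distance at most $2$, so $\theta=1/2$. For the \v Cech filtration, \eqref{eq:threshold} becomes
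\[
\ell_{n,\alpha}\sim\frac1{(d-1)\pi}\cdot\frac{\log n}{\log\log n}.
\]
In the plane, one $\ell$-long loop asymptotically requires $\pi\ell$ points, and two require $(4\pi/3+\sqrt3)\ell$ points. For loops in three-dimensional space, Theorem~\ref{thm:main} gives $\dkr(\xi_n,\zeta)\le n^{-1/2+o(1)}$ for both filtrations.
\end{example}

\end{document}
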